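\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cl}{\overline{\mathfrak{a}^{+}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Wave equation on higher rank locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E30, 22E40, 35L05, 43A85}
\keywords{locally symmetric space, Anosov subgroup, critical exponent, dispersive property, Strichartz inequality}

\begin{abstract}
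We prove that the sharp dispersive estimates for the wave equation on a noncompact symmetric space $G/K$ remain true on its quotient by any torsion-free Anosov subgroup whose type avoids a short explicit list. No smallness assumption is made on the subgroup. This covers all Borel Anosov subgroups in rank at least three, and all $P_k$-Anosov subgroups of $\mathrm{SL}(n,\R)$ with $n\ge5$ and $2\le k\le n-2$. The reason is a growth gap with no analog in rank one: the critical exponent of every transverse subgroup of such a type stays below the threshold of temperedness, by an explicit amount which does not depend on the subgroup. We also bound the orbital counting function of any Anosov subgroup uniformly in the base points. Global Strichartz inequalities and small data scattering follow.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with the large time behavior of waves on locally symmetric spaces $\Y=\Gamma\backslash G/K$ of infinite volume and higher rank. On the symmetric space $\X=G/K$ itself, sharp dispersive estimates were obtained for hyperbolic spaces in \cite{AP14}, for complex groups $G$ in \cite{Zha21}, and in full generality by Anker and Zhang \cite{AZ24}. A quotient has closed geodesics and may carry bound states, so one expects to need a hypothesis on the size of $\Gamma$. We measure this size by the critical exponent
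\begin{equation}\label{delta}
\delta(\Gamma)=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma\mid\ip{\rho}{\gamma^+}\le R\},
\end{equation}
where $\rho$ is the half sum of positive roots and $\gamma^+$ is the radial component of $\gamma$. Lattices have $\delta(\Gamma)=2$, and $L^2(\Gamma\backslash G)$ is tempered if and only if $\delta(\Gamma)\le1$ \cite{LWW24}.

In rank one, global dispersive and Strichartz estimates are known when $\Gamma$ is convex cocompact and $\delta(\Gamma)<1$, see \cite{BGH10,FMM18,Zha20}. They fail for convex cocompact groups with $\delta(\Gamma)>1$, since the Laplacian then has an eigenvalue. The higher rank results in \cite{FMM18,Zha21} concern complex groups and assume again that the critical exponent is small. In \cite{Zha21} the Poincar\'e series is moreover assumed to be bounded uniformly in the base points. In rank one this uniformity comes from convex cocompactness, a property which Zariski dense subgroups of infinite covolume in simple groups of higher rank never have \cite{KlL06,Qui05}.

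The accepted substitute for convex cocompact groups is the class of Anosov subgroups \cite{Lab06,GW12}. Kim, Minsky and Oh \cite{KMO24} conjectured that $\delta(\Gamma)\le1$ for Borel Anosov subgroups in higher rank, and they proved stronger bounds for Hitchin subgroups and in products of rank one groups. Lutsko, Weich and Wolf \cite{LWW24} proved the conjecture for all root systems other than $A_2$. Wolf \cite{Wol25} extended the bound $\delta(\Gamma)\le1$ to subgroups which are Anosov for two simple roots not exchanged by the opposition involution. These two papers use spectral theory and need only a hypothesis on the limit cone, but they stop at the value $1$, where the method of images may diverge. Bounds involving the dimension of the limit set are given in \cite{DKO24}.

We show that, for most Anosov subgroups, both the smallness and the uniformity hold automatically. Call \emph{type} a nonempty set $\Theta$ of simple roots which is stable under the opposition involution. A type is \emph{exceptional} in the following cases.
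\begin{itemize}
\item[(E1)] $\Theta$ consists of the simple roots which are not orthogonal to a given dominant root.
\item[(E2)] $\Theta$ consists of the simple roots of a rank two factor of $G$, simple or not.
\item[(E3)] In Bourbaki's numbering, $\Theta=\{\alpha_3\}$ in a component $B_3$, $C_3$ or $BC_3$, or $\Theta=\{\alpha_1\}$ in a component $D_n$ with $n\ge3$. This includes the middle node of $A_3=D_3$ and the three end nodes of $D_4$.
\end{itemize}
An exceptional type has at most two elements. For $\mathrm{SL}(n,\R)$ with $n\ge5$, the only one is $\{\alpha_1,\alpha_{n-1}\}$.

Our first result applies to $\Theta$-transverse subgroups (see Subsection \ref{sub groups}). This class contains the $\Theta$-Anosov and relatively $\Theta$-Anosov groups, together with all their subgroups.

\begin{theorem}[Growth gap]\label{thm gap}
Every $\Theta$-transverse subgroup $\Gamma$ of $G$ satisfies
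\[
\delta(\Gamma)\le\kappa(G,\Theta),
\]
where $\kappa(G,\Theta)$ is the explicit constant \eqref{kappa}. Moreover,
\begin{itemize}
\item[(i)] $\kappa(G,\Theta)<1$ if $\Theta$ is not exceptional;
\item[(ii)] $\kappa(G,\Theta)\le1$ if $\Theta$ is not of the form {\rm(E1)};
\item[(iii)] $\kappa(G,\Theta)\le\frac{n}{k(n-k)}$ if $G=\mathrm{SL}(n,\mathbb K)$ with $\mathbb K=\R,\mathbb C,\mathbb H$ and $\Theta=\{\alpha_k,\alpha_{n-k}\}$.
\end{itemize}
\end{theorem}

\begin{remark}
Neither Zariski density nor finite generation is assumed. The bound in (iii) is attained by uniform lattices of $\mathrm{SL}(2,\mathbb H)\subset\mathrm{SL}(8,\R)$ and of $\mathrm{Spin}(9,1)\subset\mathrm{SL}(16,\R)$, with $k=n/2$. For Borel Anosov subgroups of $\mathrm{SL}(n,\R)$, it improves the bound $\delta(\Gamma)\le1$ to $\delta(\Gamma)=O(1/n)$. Part (ii) yields temperedness for types made of a single orbit of the opposition involution, which are not covered by \cite{Wol25}.
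\end{remark}

\begin{remark}
None of the three families can be removed from (i). A uniform lattice of $H=\mathrm{SO}_0(n,1)$ has exponent $2-\frac2n$ in $\mathrm{SO}_0(n,2)$, exponent $1$ when embedded diagonally in $H\times H$, and exponent $1$ in $\mathrm{SO}_0(n,n)$. The corresponding types are (E1), (E2) and (E3). Zariski dense examples of type (E1) with $\delta(\Gamma)>1$ are constructed in \cite{FO24}.
\end{remark}

Our second result holds for all types. Set $d_\rho(x,y)=\ip{\rho}{(x^{-1}y)^+}$.

\begin{theorem}[Uniform counting]\label{thm count}
Let $\Gamma$ be a subgroup of an Anosov subgroup of $G$. There are $C,N>0$ such that, for all $x,y\in\X$ and $R>0$,
\[
\#\{\gamma\in\Gamma\mid d_\rho(x,\gamma y)\le R\}\le C\,(1+R)^N e^{\delta(\Gamma)R}.
\]
\end{theorem}

These two theorems, combined with the kernel estimates of \cite{AZ24}, lead to our main result on waves. Let $d$ be the dimension of $\X$ and $D$ its dimension at infinity, and set $W_t^\sigma=(-\Delta_\Y)^{-\sigma/2}e^{it\sqrt{-\Delta_\Y}}$.

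\begin{theorem}[Dispersive property]\label{thm disp}
Let $d\ge3$ and let $\Gamma$ be a torsion-free subgroup of a $\Theta$-Anosov subgroup of $G$. Suppose that $\Theta$ is not exceptional or, more generally, that $\delta(\Gamma)<1$. Let $2<q,\tilde q<\infty$, $s=\max(\frac12-\frac1q,\frac12-\frac1{\tilde q})$ and $\sigma\ge(d+1)s$. Then
\[
\|W_t^\sigma\|_{L^{\tilde q'}(\Y)\to L^q(\Y)}\lesssim
\begin{cases}
|t|^{-(d-1)s}&\text{if }0<|t|<1,\\
|t|^{-D/2}&\text{if }|t|\ge1.
\end{cases}
\]
\end{theorem}

\begin{remark}
The exponents are those of \cite{AZ24}, which is the case of the trivial group, and the rate $|t|^{-D/2}$ is optimal on every such $\Y$ (Remark \ref{rem sharp}). Many groups of exceptional type are covered as well. This is so for Zariski dense Borel Anosov subgroups in rank two when the root system is not $A_2$ (Proposition \ref{prop rank two}). It is also so for subgroups of $\mathrm{SL}(n,\R)$ dividing a strictly convex projective domain, for which $\delta(\Gamma)\le\frac{n-2}{n-1}$ by \cite{Cra09}. We prove nothing about waves when $\delta(\Gamma)\ge1$.
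\end{remark}

The proofs go as follows.
\begin{itemize}
\item For the growth gap, we compare volumes in the Furstenberg boundary. The classical shadow argument uses a neighborhood of the attracting fixed point of $\exp\gamma^+$ and gives $\delta(\Gamma)\le2$, see \cite{Qui02}. We use instead a neighborhood of a saddle point, indexed by an element $w$ of the Weyl group. Its image is much larger, with volume $\gtrsim e^{-\ip{\rho+w\rho}{\gamma^+}}$, and for suitable $w$ these images still have bounded overlap. This is a quantitative form of the disjointness of the slim thickenings of Kapovich, Leeb and Porti \cite{KLP18a}. Coverings by ellipsoids are used in \cite{PSW23} to bound critical exponents from below.
\item For the uniform counting, we project $\X$ onto the group by a circumcenter construction. The property of rapid decay then shows that too large a ball, wherever it is centered, would generate too much growth.
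\item For the dispersive property, we periodize the wave kernel and use a Kunze--Stein type inequality on $\Y$, which follows from the uniform counting.
\end{itemize}

Section \ref{sec prelim} contains the notation and the results we quote. Theorems \ref{thm gap}, \ref{thm count} and \ref{thm disp} are proved in Sections \ref{sec growth}, \ref{sec count} and \ref{sec disp}. Strichartz inequalities and semi-linear equations are treated in Section \ref{sec str}, and the Schr\"odinger equation in Section \ref{sec sch}. The list of exceptional types is derived in Appendix \ref{app}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
Our general reference is \cite{Hel00}. Let $G$ be a connected noncompact semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $o$ the origin of $\X=G/K$. Fix a Cartan subspace $\fa$, of dimension $\ell$, and an open Weyl chamber $\fa^+$. Let $\Sigma\subset\fa$ be the root system, with multiplicities $m_\alpha$ and Weyl group $W$. Let $\Sigma^+$, $\Sigma_r^+$ and $\Pi$ be the sets of positive, positive reduced and simple roots. Thus $\rho=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha$ and $D=\ell+2|\Sigma_r^+|\ge3$. Elements of $W$ are represented in $K$. The longest one is $w_0$, and $\iota=-w_0$ is the opposition involution. We write $H\succeq0$ if $H$ is a nonnegative combination of simple roots, that is, if $\ip H\lambda\ge0$ for all $\lambda\in\fa^+$.

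Every $g\in G$ has a Cartan decomposition $g=k(\exp g^+)k'$ with $g^+\in\cl$, and
\begin{equation}\label{triangle}
(g^{-1})^+=\iota g^+,\qquad\ip{\lambda}{(gh)^+}\le\ip{\lambda}{g^++h^+}\quad\forall\,\lambda\in\cl.
\end{equation}
Hence $d_\rho$ is a $G$-invariant distance on $\X$. It is comparable to the Riemannian distance.

Fix a type $\Theta$. Let $\fa_\Theta$ be the orthogonal complement of $\Pi\smallsetminus\Theta$, and $p_\Theta$ the orthogonal projection onto $\fa_\Theta$. Since dominant vectors are nonnegative combinations of simple roots, we have
\begin{equation}\label{levi}
\ip\beta H\ge0\ \ \forall\,\beta\in\Pi\smallsetminus\Theta\quad\Longrightarrow\quad H-p_\Theta H\in\sum_{\beta\in\Pi\smallsetminus\Theta}\R^+\beta.
\end{equation}
For such $H$ and for $\alpha\in\Theta$, it follows that $\ip\alpha{p_\Theta H}\ge\ip\alpha H$. Therefore the orthogonal projection $p=\frac12(1+\iota)p_\Theta$ maps $\cl$ onto the cone
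\[
\fc=\{u\in\fa_\Theta\cap\cl\mid\iota u=u\}.
\]
The vector $\rho_\Theta=p_\Theta\rho=p\rho$ lies in $\fc$, and $\ip\alpha{\rho_\Theta}>0$ for all $\alpha\in\Theta$. Set
\[
\tau(g)=\ip{\rho_\Theta}{g^+}\le\ip\rho{g^+}.
\]
By \eqref{triangle}, $\tau$ is subadditive and $\tau(g^{-1})=\tau(g)$.

Let $L_\Theta$ be the centralizer of $\fa_\Theta$ in $G$ and $K_\Theta=K\cap L_\Theta$. Let $P_\Theta=L_\Theta N_\Theta$ be the corresponding standard parabolic subgroup and $P_\Theta^-=L_\Theta N_\Theta^-=w_0P_\Theta w_0^{-1}$ its opposite. Then $\rho_\Theta$ is the half sum of the roots of $N_\Theta$. We write $P=P_\Pi$, $\F=G/P$ and $\F_\Theta=G/P_\Theta=K/K_\Theta$. Two points of $\F_\Theta$ are \emph{opposite} if they form a pair in the $G$-orbit of $(P_\Theta,w_0P_\Theta)$.

\subsection{Transverse and Anosov subgroups}\label{sub groups}
If $g=k(\exp g^+)k'$ and $\ip\alpha{g^+}>0$ for all $\alpha\in\Theta$, the flag $U(g)=kP_\Theta$ is well defined, and $U(g^{-1})=k'^{-1}w_0P_\Theta$. A sequence $(g_j)$ is \emph{$\Theta$-divergent} if $\ip\alpha{g_j^+}\to\infty$ for all $\alpha\in\Theta$. In a discrete group, $\gamma_j\to\infty$ means that $\gamma_j$ leaves every finite set.

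A discrete subgroup $\Gamma$ is \emph{$\Theta$-transverse} if all sequences $\gamma_j\to\infty$ in $\Gamma$ are $\Theta$-divergent, and if any two distinct limits of the associated sequences $U(\gamma_j)$ are opposite \cite{KLP17,CZZ24}. A finitely generated subgroup $\Gamma_0$, with word length $\|\cdot\|$, is \emph{$\Theta$-Anosov} if there are $c,C>0$ such that
\begin{equation}\label{anosov}
\ip\alpha{\gamma^+}\ge c\|\gamma\|-C\qquad\forall\,\gamma\in\Gamma_0,\ \forall\,\alpha\in\Theta.
\end{equation}
Borel Anosov means $\Theta=\Pi$, and $P_k$-Anosov in $\mathrm{SL}(n,\R)$ means $\Theta=\{\alpha_k,\alpha_{n-k}\}$. We use the following fact from \cite{GGKW17,KLP18b,BPS19}.
\begin{itemize}
\item[(A)] A $\Theta$-Anosov subgroup $\Gamma_0$ is word hyperbolic. There is a map $\xi:\partial\Gamma_0\to\F_\Theta$, sending distinct points to opposite flags, such that $U(\gamma_j)\to\xi(z)$ whenever $\gamma_j\to z\in\partial\Gamma_0$.
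\end{itemize}
In particular $\Gamma_0$ and its subgroups are $\Theta$-transverse. The next lemma is standard.

\begin{lemma}\label{lem add}
Let $(g_j)$ and $(h_j)$ be $\Theta$-divergent sequences such that $U(g_j^{-1})$ and $U(h_j)$ converge to opposite flags. Then $\tau(g_jh_j)\ge\tau(g_j)+\tau(h_j)-O(1)$.
\end{lemma}

\begin{proof}
We have $g_jh_j\in Ka_jz_jb_jK$, where $a_j=\exp g_j^+$, $b_j=\exp h_j^+$ and $z_j\in K$. By assumption, $z_j$ eventually stays in a compact subset of the open set $N_\Theta^-L_\Theta N_\Theta$. Write $z_j=n_j^-l_jn_j$ with bounded factors. As $a_jn_j^-a_j^{-1}$ and $b_j^{-1}n_jb_j$ are bounded, $\tau(g_jh_j)=\tau(a_jl_jb_j)+O(1)$.

The homomorphism $\chi(l)=\frac12\log|\det\Ad(l)_{|\mathfrak n_\Theta}|$ of $L_\Theta$ satisfies $\chi(\exp H)=\ip{\rho_\Theta}H$. Since $L_\Theta=K_\Theta(\exp\fa)K_\Theta$ and $\rho_\Theta$ is dominant, $\chi\le\tau$ on $L_\Theta$. Hence $\tau(a_jl_jb_j)\ge\tau(g_j)+\chi(l_j)+\tau(h_j)$.
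\end{proof}

\subsection{Spherical analysis and the wave kernel on $\X$}
For $f\in C_c^\infty(\X)$ and for a bounded Borel function $m$,
\begin{equation}\label{inversion}
m(-\Delta_\X)f=C_0\int_\fa m(|\lambda|^2+|\rho|^2)\,f*\varphi_\lambda\,|\mathbf c(\lambda)|^{-2}d\lambda.
\end{equation}
The Plancherel density $|\mathbf c(\lambda)|^{-2}$ has polynomial growth. The spherical functions satisfy $-\Delta_\X\varphi_\lambda=(|\lambda|^2+|\rho|^2)\varphi_\lambda$ and
\begin{equation}\label{phi0}
|\varphi_\lambda(x)|\le\varphi_0(x)\lesssim(1+|x^+|)^{|\Sigma_r^+|}e^{-\ip\rho{x^+}}\qquad\forall\,\lambda\in\fa.
\end{equation}
The density of the Haar measure in Cartan coordinates is $O(e^{2\ip\rho{x^+}})$.

Let $e_d(\sigma)=e^{\sigma^2}/\mathbf\Gamma(\frac{d+1}2-\sigma)$, where $\mathbf\Gamma$ is Euler's function. For $\sigma$ in the strip $0\le\re\sigma\le\frac{d+1}2$, let $\widetilde\omega_t^\sigma$ be the convolution kernel of $e_d(\sigma)(-\Delta_\X)^{-\sigma/2}e^{it\sqrt{-\Delta_\X}}$. We quote the following estimates from \cite[Theorems 3.3, 3.7 and 3.10]{AZ24}. They hold for $d\ge3$, with constants $N,C_\Sigma>0$, uniformly in $\sigma$.
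\begin{itemize}
\item[(K1)] If $\re\sigma=\frac{d+1}2$, then for all $x\in\X$,
\[
|\widetilde\omega_t^\sigma(x)|\lesssim(1+|x^+|)^Ne^{-\ip\rho{x^+}}
\begin{cases}|t|^{-(d-1)/2}&\text{if }0<|t|<1,\\|t|^{-D/2}&\text{if }|t|\ge1.\end{cases}
\]
\item[(K2)] If $|t|\ge1$ and $|x^+|\le C_\Sigma|t|$, the same bound holds in the whole strip. In this range $\widetilde\omega_t^\sigma(x)$ is continuous in $\sigma$, and holomorphic in the interior of the strip.
\end{itemize}

\section{Growth of transverse subgroups}\label{sec growth}

In this section $\Gamma$ is $\Theta$-transverse. Borrowing a word from \cite{KLP18a}, we call $w\in W$ \emph{slim} if $\ip{w\lambda}u>0$ for some $\lambda\in\fa^+$ and some $u\in\fc$. For instance the identity is slim. The constant in Theorem \ref{thm gap} is
\begin{equation}\label{kappa}
\kappa(G,\Theta)=\max_{v\in\fc\smallsetminus\{0\}}\ \min_{w\ \mathrm{slim}}\ \frac{\ip{\rho+w\rho}v}{\ip\rho v}.
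\end{equation}
Notice that
\begin{equation}\label{rho w}
\rho+w\rho=\sum_{\alpha\in\Sigma^+\cap w\Sigma^+}m_\alpha\alpha.
\end{equation}
The function $\tau$ is proper on $\Gamma$, so the shells $\Gamma_n=\{\gamma\in\Gamma\mid n\le\tau(\gamma)<n+1\}$ are finite. Here is our key estimate.

\begin{proposition}\label{prop key}
If $w$ is slim, then
$\displaystyle\sup_{n\in\mathbb N}\sum_{\gamma\in\Gamma_n}e^{-\ip{\rho+w\rho}{\gamma^+}}<\infty$.
\end{proposition}

To prove it, fix a unit vector $\lambda\in\fa^+$ and $u\in\fc$ with $\ip{w\lambda}u=2\varepsilon>0$. After adding to $u$ a small multiple of $\rho_\Theta$, we may assume that $\ip\alpha u>0$ for all $\alpha\in\Theta$. Consider the continuous $K$-invariant function on $\F_\Theta\times\F$ defined by
\[
\Phi(kP_\Theta,k'P)=\ip{\Ad(k)u}{\Ad(k')\lambda}\qquad\forall\,k,k'\in K.
\]
Set $F=\Phi(P_\Theta,\cdot)$. Since $w_0u=-u$, we have $\Phi(w_0P_\Theta,\cdot)=-F$.

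\subsection{A monotonicity property on the flag manifold}
The following lemma is a variant of the description of dynamically related flags in \cite{KLP18a}.

\begin{lemma}\label{lem mono}
Let $(g_j)$ be $\Theta$-divergent, with $U(g_j)\to\xi_+$ and $U(g_j^{-1})\to\xi_-$. Assume that $\zeta_j\to\zeta_-$ and $g_j\zeta_j\to\zeta_+$ in $\F$. Then
\[
\Phi(\xi_+,\zeta_+)+\Phi(\xi_-,\zeta_-)\ge0.
\]
\end{lemma}

\begin{proof}
By compactness of $K$ and invariance of $\Phi$, we may assume that $g_j=\exp g_j^+$. We must then show that $F(\zeta_+)\ge F(\zeta_-)$.

Observe first that $t\mapsto F(e^{tu}\zeta)$ is nondecreasing for every $\zeta=kP$, $k\in K$. Indeed, let $b$ be the Busemann function of the ray $s\mapsto ke^{s\lambda}o$, whose gradient at $o$ is $-\Ad(k)\lambda$. By equivariance, $F(e^{-tu}\zeta)=-\frac d{dt}b(e^{tu}o)$, and $b$ is convex along geodesics.

Let $v\in W$. The orbit $L_\Theta vP=K_\Theta vP$ is fixed pointwise by $e^{tu}$, and $F$ equals $F(vP)$ on it. Under the flow $e^{tu}$, each point of $P_\Theta^-vP$ converges to a point of this orbit as $t\to+\infty$. Each point of $P_\Theta vP$ does so as $t\to-\infty$. Therefore
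\begin{equation}\label{cells}
F\le F(vP)\ \text{ on }P_\Theta^-vP,\qquad F\ge F(vP)\ \text{ on }\overline{P_\Theta vP}.
\end{equation}

By the Bruhat decomposition, $\zeta_-=hvP$ for some $h\in P_\Theta^-$ and $v\in W$. Write $\zeta_j=h_jvP$ with $h_j\to h$ in $G$. As $N_\Theta^-P_\Theta$ is open and contains $h$, we have eventually $h_j=n_jp_j$, with $n_j$ bounded in $N_\Theta^-$ and $p_j\in P_\Theta$. Then
\[
g_j\zeta_j=(g_jn_jg_j^{-1})\,g_jp_jvP,
\]
and $g_jn_jg_j^{-1}\to e$ by $\Theta$-divergence. Hence $\zeta_+\in\overline{P_\Theta vP}$, and \eqref{cells} gives the result.
\end{proof}

\subsection{Counting by volume}
We discard the finitely many $\gamma\in\Gamma$ for which $U(\gamma)$ is not defined. To the other ones we attach the open sets
\[
S_\gamma=\{\zeta\in\F\mid\Phi(U(\gamma^{-1}),\gamma^{-1}\zeta)<-\varepsilon\}.
\]

\begin{lemma}\label{lem overlap}
There is a finite set $E\subset\Gamma$ such that $\gamma^{-1}\gamma'\in E$ whenever $\gamma$ and $\gamma'$ lie in the same shell and $S_\gamma\cap S_{\gamma'}\ne\emptyset$.
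\end{lemma}

\begin{proof}
Otherwise there are $\gamma_j,\gamma_j'\in\Gamma_{n_j}$ and $z_j\in S_{\gamma_j}\cap S_{\gamma_j'}$ such that $\eta_j=\gamma_j^{-1}\gamma_j'\to\infty$. As $\tau(\eta_j)\le2n_j+2$, both $\gamma_j$ and $\gamma_j'$ tend to infinity. We pass to a subsequence along which all the flags below converge, and we set $\xi_\pm=\lim U(\eta_j^{\pm1})$.

We claim that $U(\gamma_j^{-1})\to\xi_+$. If not, the two limits are opposite by transversality, and Lemma \ref{lem add} gives
\[
n_j+1>\tau(\gamma_j\eta_j)\ge n_j+\tau(\eta_j)-O(1).
\]
This is impossible since $\tau(\eta_j)\to\infty$. Likewise $U(\gamma_j'^{-1})\to\xi_-$.

Let $\zeta_-=\lim\gamma_j'^{-1}z_j$ and $\zeta_+=\lim\gamma_j^{-1}z_j$. The definition of the sets $S_\gamma$ yields $\Phi(\xi_\pm,\zeta_\pm)\le-\varepsilon$. This contradicts Lemma \ref{lem mono}, applied to $g_j=\eta_j$ and $\zeta_j=\gamma_j'^{-1}z_j$.
\end{proof}

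\begin{proof}[Proof of Proposition \ref{prop key}]
Let $\mathrm{vol}$ be the $K$-invariant probability measure on $\F$. Lemma \ref{lem overlap} gives $\sum_{\gamma\in\Gamma_n}\mathrm{vol}(S_\gamma)\le\#E$. It is thus enough to prove that
\begin{equation}\label{volume}
\mathrm{vol}(S_\gamma)\gtrsim e^{-\ip{\rho+w\rho}{\gamma^+}}.
\end{equation}
If $\gamma=ke^Hk'$ with $H=\gamma^+$, then $S_\gamma=ke^H\Omega$. Here $\Omega=\{F>\varepsilon\}$ is a fixed neighborhood of $wP$. Consider the chart
\[
\bigoplus_{\alpha\in w\Sigma^+}\mathfrak g_{-\alpha}\ni Z\longmapsto(\exp Z)wP,
\]
in which $e^H$ acts on $\mathfrak g_{-\alpha}$ by the scalar $e^{-\ip\alpha H}$. The set $\Omega$ contains a product $Q$ of small centered balls in the spaces $\mathfrak g_{-\alpha}$. On $Q$, the measure $\mathrm{vol}$ is comparable to Lebesgue measure, so that
\[
\mathrm{vol}(S_\gamma)\ge\mathrm{vol}(Q\cap e^HQ)\asymp\prod_{\alpha\in\Sigma^+\cap w\Sigma^+}e^{-m_\alpha\ip\alpha H}.
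\]
By \eqref{rho w}, this is \eqref{volume}.
\end{proof}

\subsection{Proof of the growth gap}
Let $\mathcal E$ be the set of all $\nu\in\fa$ such that
\[
\sup_n\sum_{\gamma\in\Gamma_n}e^{-\ip\nu{\gamma^+}}<\infty.
\]
It is convex by H\"older's inequality, and it is stable under $\iota$ because $\Gamma_n^{-1}=\Gamma_n$. It is also stable under adding vectors $\succeq0$.

\begin{lemma}\label{lem proj}
If $w$ is slim, then $p(\rho+w\rho)\in\mathcal E$.
\end{lemma}

\begin{proof}
The reflections $s_\beta$, with $\beta\in\Pi\smallsetminus\Theta$, fix $\fa_\Theta$ pointwise. Multiplying $w$ on the left by them affects neither its slimness nor $p(\rho+w\rho)$. By taking $w$ of maximal length in its coset, we may thus assume that $w^{-1}\beta\in-\Sigma^+$ for all these $\beta$.

Set $\nu=\rho+w\rho$ and let $\beta\in\Pi\smallsetminus\Theta$. Suppose that $\alpha\in\Sigma^+\cap w\Sigma^+$ satisfies $\ip\alpha\beta>0$. Then $s_\beta\alpha\in\Sigma^+$, because $\alpha$ is not a multiple of $\beta$. Also $s_\beta\alpha\in w\Sigma^+$, because it is a positive combination of $\alpha$ and $-\beta$. The contributions of $\alpha$ and $s_\beta\alpha$ to $\ip\nu\beta$ in \eqref{rho w} cancel. Hence $\ip\nu\beta\le0$.

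By \eqref{levi}, $p_\Theta\nu-\nu\succeq0$. Since $\nu\in\mathcal E$ by Proposition \ref{prop key}, we get $p_\Theta\nu\in\mathcal E$, and then $p\nu\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm gap}]
Write $\kappa=\kappa(G,\Theta)\ge0$. Apply the minimax theorem on the compact convex set $\{v\in\fc\mid\ip\rho v=1\}$. We obtain a convex combination $\nu$ of the vectors $p(\rho+w\rho)$, with $w$ slim, such that $\ip\nu v\le\kappa\ip\rho v$ for all $v\in\fc$. Thus
\[
\ip\nu{\gamma^+}=\ip\nu{p\gamma^+}\le\kappa\ip\rho{p\gamma^+}=\kappa\,\tau(\gamma)\qquad\forall\,\gamma\in\Gamma.
\]
As $\nu\in\mathcal E$ by Lemma \ref{lem proj}, we deduce that $\#\Gamma_n\lesssim e^{\kappa n}$. Since $\tau(\gamma)\le\ip\rho{\gamma^+}$, this proves $\delta(\Gamma)\le\kappa$.

Assertions (i) and (ii) concern only the root system and are proved in Appendix \ref{app}. For (iii), let $m=\dim_\R\mathbb K$ and $k\le n/2$. The cone $\fc$ is the ray spanned by
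\[
u=e_1+\dots+e_k-e_{n-k+1}-\dots-e_n.
\]
Let $w\fa^+$ be the chamber where the $k$th coordinate is the largest and the other coordinates are in increasing order. Its closure contains the traceless part of $e_k$, and $\ip{e_k}u>0$, so $w$ is slim. By \eqref{rho w}, $\rho+w\rho=m\sum_{j>k}(e_k-e_j)$. Hence $\ip{\rho+w\rho}u=mn$, while $\ip\rho u=mk(n-k)$.
\end{proof}

In rank two, Zariski density rules out the borderline value.

\begin{proposition}\label{prop rank two}
Let $G$ be algebraic of rank two, with root system other than $A_2$. Then $\delta(\Gamma)<1$ for every Zariski dense Borel Anosov subgroup $\Gamma$.
\end{proposition}

\begin{proof}
We use three properties of Quint's growth indicator $\psi_\Gamma$, see \cite{Qui02,PS17} and \cite[Sections 2 and 3]{KMO24}. First, $\psi_\Gamma\le\ip\nu\cdot$ whenever $\sum_\gamma e^{-\ip\nu{\gamma^+}}<\infty$, and hence whenever $\nu\in\mathcal E$. Second, if $\delta(\Gamma)\ge1$, then $\psi_\Gamma(v)\ge\ip\rho v$ for some $v\ne0$. Third, for Zariski dense Borel Anosov subgroups, at most one linear form $\ge\psi_\Gamma$ agrees with $\psi_\Gamma$ at a given $v\ne0$.

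Here $w_0=-1$ and $\fc=\cl$. Take $u\in\fa^+$ not proportional to a root. The line $u^\perp$ meets an open chamber $w\fa^+$, so both $w$ and $-w$ are slim. Thus $\rho\pm w\rho\in\mathcal E$. If $\delta(\Gamma)\ge1$, the two corresponding linear forms agree with $\psi_\Gamma$ at the same vector $v$, a contradiction.
\end{proof}

\section{Uniform counting estimates}\label{sec count}

Let $\Gamma_0$ be $\Theta$-Anosov. Consider the invariant pseudo-distance $d_\Theta(x,y)=\tau(x^{-1}y)\le d_\rho(x,y)$ on $\X$. We also evaluate it on elements $a\in\Gamma_0$, by means of the points $ao$. By \eqref{anosov},
\begin{equation}\label{word}
\|a^{-1}b\|\lesssim1+d_\Theta(a,b)\qquad\forall\,a,b\in\Gamma_0.
\end{equation}
Fix $r$ such that geodesic triangles in the Cayley graph are $r$-thin. There is $C_1>0$ such that
\begin{equation}\label{additive}
d_\Theta(a,b)\ge d_\Theta(a,c)+d_\Theta(c,b)-C_1
\end{equation}
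whenever $c$ lies within word distance $r$ of a geodesic $[a,b]$. Indeed, we may assume that $c=e$ lies on $[a,b]$. If the defect in \eqref{additive} were unbounded along sequences $a_j,b_j$, both would tend to infinity. After extraction they would converge to distinct points of $\partial\Gamma_0$. This contradicts (A) and Lemma \ref{lem add}, applied to $a_j^{-1}$ and $b_j$.

Kapovich and Leeb \cite{KaL18} showed that Anosov subgroups are equivariant coarse retracts. Here is a short direct proof of the form we need, modeled on circumcenters in trees.

\begin{lemma}\label{lem retract}
There exist a map $c:\X\to\Gamma_0$ and $C>0$ such that
\[
d_\Theta(c(x),\gamma c(y))\le d_\Theta(x,\gamma y)+C\qquad\forall\,x,y\in\X,\ \forall\,\gamma\in\Gamma_0.
\]
\end{lemma}

\begin{proof}
For $x\in\X$ and $a\in\Gamma_0$, set
\[
h_x(a)=\sup_{b\in\Gamma_0}\{d_\Theta(a,b)-d_\Theta(x,b)\}.
\]
This function is finite, and $h_x(a)\to\infty$ as $a\to\infty$. Moreover $|h_x-h_y|\le d_\Theta(x,y)$ and $h_{\gamma x}(\gamma a)=h_x(a)$. We claim that every minimum point $c$ of $h_x$ satisfies
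\begin{equation}\label{cone}
h_x(a)\ge h_x(c)+d_\Theta(a,c)-C\qquad\forall\,a\in\Gamma_0,
\end{equation}
with $C$ independent of $x$.

By \eqref{word}, there is an integer $n_0$ such that $d_\Theta>C_1+1$ on pairs at word distance $n_0$. The claim is clear if $\|c^{-1}a\|\le n_0$. Otherwise let $c'$ be the point of $[c,a]$ at word distance $n_0$ from $c$. Choose $b\in\Gamma_0$ such that
\[
d_\Theta(c',b)-d_\Theta(x,b)\ge h_x(c')-1\ge h_x(c)-1.
\]
Then $d_\Theta(c,b)\le d_\Theta(c',b)+1$. By \eqref{additive} and the choice of $n_0$, the point $c'$ is not within $r$ of $[c,b]$. It is therefore within $r$ of $[a,b]$, and
\[
h_x(a)\ge d_\Theta(a,c')+d_\Theta(c',b)-C_1-d_\Theta(x,b)\ge d_\Theta(a,c')+h_x(c)-C_1-1.
\]
This proves \eqref{cone}, as $d_\Theta(c,c')$ is bounded.

Let $c(x)$ be a minimum point of $h_x$. Set $z=\gamma y$, $c_1=c(x)$ and $c_2=\gamma c(y)$, so that $c_2$ minimizes $h_z$. Using \eqref{cone} twice, we obtain
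\[
2d_\Theta(c_1,c_2)\le(h_x-h_z)(c_2)+(h_z-h_x)(c_1)+2C\le2d_\Theta(x,z)+2C.\qedhere
\]
\end{proof}

The lemma compares only the pseudo-distances $d_\Theta$. To reach $d_\rho$, we use the property of rapid decay of word hyperbolic groups \cite{Jol90,Har88}: there are $C,m>0$ such that
\begin{equation}\label{RD}
\|f*g\|_{\ell^2(\Gamma_0)}\le C(1+R)^m\|f\|_{\ell^2(\Gamma_0)}\|g\|_{\ell^2(\Gamma_0)}
\end{equation}
whenever $f$ is supported in the word ball of radius $R$. That rapid decay forces product sets to expand is pointed out in \cite{Sap15}.

\begin{proof}[Proof of Theorem \ref{thm count}]
Let $\Gamma\subset\Gamma_0$ and $S=\{\gamma\in\Gamma\mid d_\rho(x,\gamma y)\le R\}$. By Lemma \ref{lem retract} and \eqref{word}, the set $c(x)^{-1}Sc(y)$ lies in a word ball of radius $O(1+R)$. The norm of a convolution operator is unchanged by left and right translations of its kernel. So \eqref{RD} applies to $f=\mathbf 1_S$, with a larger constant. For every finite set $T\subset\Gamma$, the Cauchy--Schwarz inequality then gives
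\[
(\#S\,\#T)^2=\|\mathbf 1_S*\mathbf 1_T\|_{\ell^1}^2\le\#(ST)\,\|\mathbf 1_S*\mathbf 1_T\|_{\ell^2}^2\le M\,\#(ST)\,\#S\,\#T,
\]
where $M=C(1+R)^{2m}$ does not depend on $x,y$. Thus $\#(ST)\ge M^{-1}\#S\,\#T$, and the same holds for $S^{-1}$. Each element of $SS^{-1}$ moves $x$ by at most $2R$ for the distance $d_\rho$. Therefore
\[
(\#S/M)^{2j}\le\#(SS^{-1})^j\le\#\{\gamma\in\Gamma\mid d_\rho(o,\gamma o)\le2jR+2d_\rho(o,x)\}
\]
for all $j\ge1$. Taking roots of order $2j$ and letting $j\to\infty$, we get $\#S\le Me^{\delta(\Gamma)R}$.
\end{proof}

\section{Dispersive estimates}\label{sec disp}

From now on $\Gamma$ is as in Theorem \ref{thm disp}. By Theorem \ref{thm gap}, we have $\delta(\Gamma)<1$ in all cases. Hence
\begin{equation}\label{poincare}
\sum_{\gamma\in\Gamma}(1+|\gamma^+|)^Ne^{-\ip\rho{\gamma^+}}<\infty\qquad\forall\,N\ge0.
\end{equation}
We identify functions on $\Y$ with $\Gamma$-invariant functions on $\X$. For a $K$-bi-invariant function $b$, let $T_bf=f*b$. This operator on $\Y$ has kernel $\sum_\gamma b(y^{-1}\gamma x)$. Let us first justify the method of images.

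\begin{lemma}\label{lem images}
We have $-\Delta_\Y\ge|\rho|^2$. Let $m$ be a bounded Borel function such that the kernel $b$ of $m(-\Delta_\X)$ is $O((1+|x^+|)^Ne^{-\ip\rho{x^+}})$ for some $N$. Then $m(-\Delta_\Y)=T_b$ on $C_c^\infty(\Y)$.
\end{lemma}

\begin{proof}
Every function in $C_c^\infty(\Y)$ has the form $f^\Gamma=\sum_\gamma f\circ\gamma$ with $f\in C_c^\infty(\X)$. We claim that, for every bounded Borel function $m$,
\begin{equation}\label{images}
\ip{m(-\Delta_\Y)f^\Gamma}{g^\Gamma}_{L^2(\Y)}=\sum_{\gamma\in\Gamma}\ip{m(-\Delta_\X)f}{g\circ\gamma}_{L^2(\X)}.
\end{equation}
Moving powers of $\Delta_\X$ onto $f$ and using \eqref{phi0}, we get for every $k$
\[
|\ip{f*\varphi_\lambda}{g\circ\gamma}|\lesssim(1+|\lambda|)^{-k}(1+|\gamma^+|)^{|\Sigma_r^+|}e^{-\ip\rho{\gamma^+}}.
\]
By \eqref{inversion} and \eqref{poincare}, the right-hand side of \eqref{images} is therefore the integral of $m$ against a finite measure on $[|\rho|^2,\infty)$. The left-hand side is its integral against a finite measure on $[0,\infty)$. These measures have the same Laplace transform, because the heat kernel of $\Y$ is the periodization of that of $\X$. Hence they coincide. Both assertions follow, the second one by Fubini's theorem and \eqref{poincare}.
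\end{proof}

The next lemma replaces the Kunze--Stein phenomenon. Inequalities of this kind appear in \cite{FMM18,Zha20}.

\begin{lemma}\label{lem KS}
Let $2<q,\tilde q\le\infty$ and $N\ge0$. There are $C,N',\eta>0$ such that the following holds for every $R\ge1$ and every $K$-bi-invariant function $b$ with $|b(x)|\le(1+|x^+|)^Ne^{-\ip\rho{x^+}}$.
\begin{itemize}
\item[(i)] $\|T_b\|_{L^{\tilde q'}(\Y)\to L^q(\Y)}\le C$.
\item[(ii)] If $b(x)=0$ for $|x^+|\le R$, then $\|T_b\|_{L^{\tilde q'}(\Y)\to L^q(\Y)}\le Ce^{-\eta R}$.
\item[(iii)] If $b(x)=0$ for $|x^+|>R$, then $\|T_b\|_{L^2(\Y)\to L^2(\Y)}\le CR^{N'}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\ge1$, let $a_n=e^{-n}\mathbf 1_{\{\ip\rho{x^+}\le n\}}$ and $A_n=T_{a_n}$. The kernel of $A_n$ is nonnegative and symmetric. Below, $k$ denotes a large fixed exponent. Theorem \ref{thm count} gives
\[
\|A_n\|_{L^1\to L^\infty}\lesssim n^ke^{-(1-\delta(\Gamma))n}.
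\]
The function $\Psi=\sum_\gamma\varphi_0\circ\gamma$ is positive and finite on $\Y$ by \eqref{poincare}. It satisfies $A_n\Psi=(\int_Ga_n\varphi_0)\Psi$. By Schur's test and \eqref{phi0},
\[
\|A_n\|_{L^2\to L^2}\le\int_Ga_n\varphi_0\lesssim n^k.
\]
The triangle inequality gives $a_n\lesssim a_{n+1}*a_1$. Moreover $A_1$ maps $L^1$ and $L^\infty$, hence also $L^2$, boundedly into $L^\infty$. Therefore
\[
\|A_n\|_{L^1\to L^2}=\|A_n\|_{L^2\to L^\infty}\lesssim n^k.
\]
These four bounds correspond to the corners of the square $[0,\frac12]^2$. The point $(\frac1{\tilde q},\frac1q)$ is a convex combination of the corners in which $(0,0)$ has positive weight. By the Riesz--Thorin theorem, $\|A_n\|_{L^{\tilde q'}\to L^q}$ decays exponentially in $n$.

Finally $|b|\lesssim\sum_nn^Na_n$. Only indices $n\gtrsim R$ are needed in case (ii), and only indices $n\lesssim R$ in case (iii). The lemma follows by summation.
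\end{proof}

\begin{proof}[Proof of Theorem \ref{thm disp}]
We adapt the interpolation scheme of \cite{AP14,AZ24}. By duality, we may assume that $q\ge\tilde q$. The heat semigroup is contractive on $L^\infty(\Y)$ and decays exponentially on $L^2(\Y)$, by Lemma \ref{lem images}. Hence negative powers of $-\Delta_\Y$ are bounded on $L^q(\Y)$, and it suffices to treat the exponent $\sigma_0=(d+1)(\frac12-\frac1q)$.

Set $\theta=1-\frac2q$, so that $\sigma_0=\theta\frac{d+1}2$, and define $r\in(2,\infty]$ by $\frac1{\tilde q}=\frac1q+\frac\theta r$. The analytic family $\widetilde W_t^\sigma=e_d(\sigma)W_t^\sigma$ is uniformly bounded on $L^2(\Y)$ in the strip $0\le\re\sigma\le\frac{d+1}2$, and $e_d(\sigma_0)\ne0$. On the line $\re\sigma=\frac{d+1}2$, Lemma \ref{lem images} and (K1) give $\widetilde W_t^\sigma=T_{\widetilde\omega_t^\sigma}$.

\emph{Small time.} Let $0<|t|<1$. By (K1) and Lemma \ref{lem KS}(i),
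\[
\|\widetilde W_t^\sigma\|_{L^{r'}\to L^\infty}\lesssim|t|^{-\frac{d-1}2}\qquad\text{if }\re\sigma=\tfrac{d+1}2.
\]
Stein's interpolation theorem yields $\|W_t^{\sigma_0}\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-\theta(d-1)/2}$, as required.

\emph{Large time.} Let $|t|\ge1$, and let $b_t^\sigma$ be the restriction of $\widetilde\omega_t^\sigma$ to the ball $\{|x^+|\le C_\Sigma|t|\}$. By (K2) and Lemma \ref{lem KS}(i),
\[
\|T_{b_t^{\sigma_0}}\|_{L^{\tilde q'}\to L^q}\lesssim|t|^{-D/2}.
\]
Consider the analytic family $V_t^\sigma=\widetilde W_t^\sigma-T_{b_t^\sigma}$. By (K2) and Lemma \ref{lem KS}(iii), $\|V_t^\sigma\|_{L^2\to L^2}\lesssim|t|^{N'}$ throughout the strip. By (K1) and Lemma \ref{lem KS}(i)--(ii),
\[
\|V_t^\sigma\|_{L^{r'}\to L^\infty}\lesssim e^{-\eta C_\Sigma|t|}\qquad\text{if }\re\sigma=\tfrac{d+1}2.
\]
By interpolation, $\|V_t^{\sigma_0}\|_{L^{\tilde q'}\to L^q}$ decays exponentially in $|t|$. Adding the two parts completes the proof.
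\end{proof}

\begin{remark}\label{rem sharp}
The exponent $D/2$ cannot be increased. Take $f=g\ge0$ nonzero in \eqref{images}. Near the origin, $|\mathbf c(\lambda)|^{-2}\asymp\prod_{\alpha\in\Sigma_r^+}\ip\alpha\lambda^2$. Hence the spectral density of $f^\Gamma$ vanishes for $E<|\rho|^2$ and is comparable to $(E-|\rho|^2)^{D/2-1}$ just above this threshold. A bound $\ip{W_t^\sigma f^\Gamma}{f^\Gamma}=O(|t|^{-D/2-\varepsilon})$ would make this density locally H\"older of order greater than $D/2-1$, which is impossible.
\end{remark}

\begin{remark}
Lemma \ref{lem images} uses only \eqref{poincare}. It thus applies to every torsion-free transverse subgroup of non-exceptional type, in particular to quotients with cusps. For these groups, the kernel of $\widetilde W_t^\sigma$ with $\re\sigma=\frac{d+1}2$ is still $O(|t|^{-D/2})$ for $|t|\ge1$, locally uniformly on $\Y\times\Y$.
\end{remark}

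\section{Strichartz inequality and applications}\label{sec str}

The arguments in this section are the standard ones. Let $H^\sigma(\Y)$ be the Sobolev space with norm $\|(-\Delta_\Y)^{\sigma/2}f\|_{L^2}$.

\subsection{Strichartz inequality}
\begin{theorem}\label{thm str}
Let $\Gamma$ be as in Theorem \ref{thm disp}. Assume that $2\le p<\infty$, $2<q<\infty$ and $\frac1p\ge\frac{d-1}2(\frac12-\frac1q)$, with strict inequality if $p=2$. Then, for $\sigma\ge\frac{d+1}2(\frac12-\frac1q)$,
\begin{align}
\|e^{it\sqrt{-\Delta_\Y}}f\|_{L^p(\R;L^q(\Y))}&\lesssim\|f\|_{H^\sigma(\Y)},\label{hom}\\
\Big\|\int_0^tW_{t-s}^{2\sigma}h(s)\,ds\Big\|_{L^p(\R;L^q(\Y))}&\lesssim\|h\|_{L^{p'}(\R;L^{q'}(\Y))}.\label{inhom}
\end{align}
\end{theorem}

\begin{proof}
By Theorem \ref{thm disp}, the function $t\mapsto\|W_t^{2\sigma}\|_{L^{q'}\to L^q}$ belongs to $L^{p/2,\infty}(\R)$ if $p>2$, and to $L^1(\R)$ if $p=2$. Convolution with it therefore maps $L^{p'}(\R)$ into $L^p(\R)$. This gives \eqref{inhom}, as well as the same estimate with the integral taken over $\R$. The latter is equivalent to \eqref{hom} by the $TT^*$ argument.
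\end{proof}

\subsection{Global well-posedness}
Consider the Cauchy problem
\begin{equation}\label{NLW}
\partial_t^2u-\Delta_\Y u=\mathcal N(u),\qquad u(0)=f,\quad\partial_tu(0)=g,
\end{equation}
where $\mathcal N(0)=0$ and $|\mathcal N(u)-\mathcal N(v)|\lesssim(|u|+|v|)^{\mu-1}|u-v|$. As on $\X$, and in contrast with the Euclidean case, powers arbitrarily close to $1$ are allowed.

\begin{theorem}
Let $\Gamma$ be as in Theorem \ref{thm disp} and $1<\mu\le1+\frac4{d-1}$. Set $q=\mu+1$ and $\sigma=\frac{d+1}2(\frac12-\frac1q)$. For small data in $H^\sigma\times H^{\sigma-1}$, the problem \eqref{NLW} has a unique solution in
\[
C(\R;H^\sigma)\cap C^1(\R;H^{\sigma-1})\cap L^q(\R\times\Y).
\]
It scatters to linear solutions in $H^\sigma\times H^{\sigma-1}$ as $t\to\pm\infty$.
\end{theorem}

\begin{proof}
The condition on $\mu$ means that Theorem \ref{thm str} applies with $p=q$, and that $\sigma\le\frac12$. We have $\|\mathcal N(u)\|_{L^{q'}}\lesssim\|u\|_{L^q}^\mu$, with a similar bound for differences. By \eqref{hom}, and by \eqref{inhom} with exponent $\frac12$, the Duhamel map is a contraction on a small ball of $L^q(\R\times\Y)$. The same estimates, used on intervals where the $L^q$ norms are small, give uniqueness. By the dual of \eqref{hom}, the integrals $\int_0^te^{\pm is\sqrt{-\Delta_\Y}}\mathcal N(u(s))\,ds$ are continuous in $t$ and converge as $t\to\pm\infty$, in $H^{-\sigma}\subset H^{\sigma-1}$. This gives the regularity and the scattering.
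\end{proof}

\section{Further results for Schr\"odinger equations}\label{sec sch}

It is proved in \cite{AMPVZ23} that the kernel of $e^{it\Delta_\X}$ satisfies the bound in (K1), with $|t|^{-d/2}$ in place of $|t|^{-(d-1)/2}$. Our method thus gives global Strichartz inequalities without loss of derivatives.

\begin{theorem}
Let $\Gamma$ be as in Theorem \ref{thm disp}. For $2<q\le\infty$,
\[
\|e^{it\Delta_\Y}\|_{L^{q'}(\Y)\to L^q(\Y)}\lesssim
\begin{cases}|t|^{-d(\frac12-\frac1q)}&\text{if }0<|t|<1,\\|t|^{-D/2}&\text{if }|t|\ge1.\end{cases}
\]
If moreover $2\le p<\infty$ and $\frac2p+\frac dq\ge\frac d2$, then $\|e^{it\Delta_\Y}f\|_{L^p(\R;L^q(\Y))}\lesssim\|f\|_{L^2(\Y)}$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem images} and \ref{lem KS}(i) give the large time bound, as well as the small time bound for $q=\infty$. We interpolate the latter with the conservation of the $L^2$ norm.

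On intervals of bounded length, the Strichartz inequality then follows from \cite{KT98} and H\"older's inequality in time. Now split $\R$ into unit intervals. The blocks of the $TT^*$ operator between intervals at distance $j$ have norm $O((1+j)^{-D/2})$. This sequence is summable and $p'\le p$, so the global estimate follows.
\end{proof}

\appendix
\section{Exceptional types}\label{app}

We prove here assertions (i) and (ii) of Theorem \ref{thm gap}.

\begin{lemma}
If $\kappa(G,\Theta)\ge1$, then $\Theta$ is exceptional. If $\kappa(G,\Theta)>1$, then $\Theta$ is of the form {\rm(E1)}.
\end{lemma}

\begin{proof}
Assume that $\kappa(G,\Theta)\ge1$. By \eqref{kappa}, there is a nonzero $v\in\fc$ such that $\ip{w\rho}v\ge0$ for all slim $w$. An element $w$ fails to be slim exactly when $w^{-1}u\preceq0$ for all $u\in\fc$. Recall also that $w_0=-1$ on $\fc$. Hence, for all $w\in W$ and $u\in\fc$,
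\begin{equation}\label{signs}
\ip\rho{wv}<0\ \Longrightarrow\ wu\preceq0,\qquad\ip\rho{wv}>0\ \Longrightarrow\ wu\succeq0.
\end{equation}
We shall use two simple facts. A simple reflection $s_\beta$ changes only the coordinate along $\beta$ in the basis $\Pi$. The type $\Theta$ is the set of simple roots which are not orthogonal to $\fc$.

\emph{Case 1: $\ip\rho{wv}\ne0$ for all $w\in W$.} This number is positive for $w=e$ and negative for $w=w_0$. So there are $w\in W$ and $\beta\in\Pi$ with $\ip\rho{wv}>0>\ip\rho{s_\beta wv}$. By \eqref{signs}, $wu\succeq0\succeq s_\beta wu$, whence $wu\in\R\beta$ for all $u\in\fc$. Thus $\fc$ is the ray spanned by a dominant root, which is (E1).

\emph{Case 2: $v'=wv$ is orthogonal to $\rho$ for some $w\in W$.} Then neither $v'$ nor $-v'$ is dominant. Take any $\beta,\beta'\in\Pi$ with $\ip{v'}\beta>0>\ip{v'}{\beta'}$. We have $\ip\rho{s_\beta v'}<0<\ip\rho{s_{\beta'}v'}$, so $s_\beta wu\preceq0\preceq s_{\beta'}wu$ by \eqref{signs}. Therefore
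\begin{equation}\label{plane}
w\fc\subset\R^+\beta-\R^+\beta'.
\end{equation}
In particular $v'=a\beta-b\beta'$, with $a,b>0$ since $\ip\rho{v'}=0$. This shows that $\beta$ and $\beta'$ are the only possible choices. Hence $v'$ is orthogonal to every other simple root $\alpha$, that is, $a\ip\beta\alpha=b\ip{\beta'}\alpha$. In the Dynkin diagram, such a root $\alpha$ is thus joined to both $\beta$ and $\beta'$, or to neither.

Suppose that no other simple root is joined to them. Then $\beta$ and $\beta'$ are the simple roots of a rank two factor. Their span is $W$-stable, so $\Theta\subset\{\beta,\beta'\}$ by \eqref{plane}. If equality holds, we get (E2). Otherwise this factor is not $A_2$, since $\Theta$ is $\iota$-stable. In the other systems of rank two, each edge of the chamber is spanned by a root, and we get (E1).

Suppose finally that $\alpha$ is joined to $\beta$ and $\beta'$. The diagram has no cycles, so $\beta$ and $\beta'$ are two end nodes attached to $\alpha$. Their component is therefore $D_n$ with $n\ge3$, or $B_3$, $C_3$, $BC_3$. As $s_\alpha wv=v'$, the inclusion \eqref{plane} also holds for $s_\alpha w$. It follows that $w\fc$ is orthogonal to $\alpha$, and so it lies on the line $(\R\beta+\R\beta')\cap\alpha^\perp$. In standard coordinates this line is $\R e_n$ for $D_n$, up to triality when $n=4$, and $\R(e_1-e_2-e_3)$ in the other cases. Hence $\fc$ is spanned by $e_1$, respectively by $e_1+e_2+e_3$. This is (E3).

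If $\kappa(G,\Theta)>1$, we can choose $v$ such that $\ip{w\rho}v>0$ for all slim $w$. Then \eqref{signs} holds with weak inequalities in the hypotheses. So $\ip\rho{wv}=0$ would force $wv=0$, and only Case 1 occurs.
\end{proof}

\end{document}
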